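\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cd}{\stackrel{d}{\to}}
\newcommand{\rem}{\medskip\noindent{\bf Remark. }}

\begin{document}
\title{The number of rounds needed to strip a random hypergraph at the birth of its core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-core of a hypergraph is found by deleting, in successive rounds, all
vertices of degree less than $k$. We determine the number of rounds for a
random graph or uniform hypergraph on $n$ vertices inside the critical window
for the appearance of the core. With a prescribed number of edges it is of
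order $n^{1/4}$ if the core is empty and $n^{1/4}\log n$ if not. When edges
arrive one at a time, the largest value met up to the birth of the core is of
order $n^{1/3}$. The time needed to reach the first core, and the time it
takes to collapse without its last edge, converge jointly after rescaling to
two integrals of a Brownian motion with parabolic drift, taken on either side
of its minimum. The proofs read one walk, built from independent marks, in
several different orders.
\end{abstract}

\section{Introduction}
How long does it take to peel a random graph whose $k$-core is on the point of
appearing? We answer this question with the method by which Aldous, Miermont
and Pitman \cite{AMP} found the height profile of inhomogeneous continuum
random trees. A symmetry appears in the answer: the time needed to uncover the
first core has the same limit law as the time needed to destroy it.

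Fix integers $r,k\geq2$ with $(r,k)\neq(2,2)$. In a hypergraph $G$, a
{\em round} deletes simultaneously all vertices of degree less than $k$ and
all edges that meet them. Repeating this leaves the {\em core} of $G$, its
largest subhypergraph of minimum degree at least $k$, which may be empty. The
number $s(G)$ of rounds in which something is deleted is the
{\em stripping number}.

Let $e_1,e_2,\ldots$ be independent uniform elements of $[n]^r$. Let $G_m$
have vertex set $[n]$ and edges $e_1,\ldots,e_m$, degrees being counted with
multiplicity. Write $M$ for the first $m$ such that $G_m$ has a nonempty core,
and $K$ for the core of $G_M$. Then $e_M$ is an edge of $K$, and $K-e_M$
strips down to nothing. We use the same notation for the {\em simple process},
in which the $r$-subsets of $[n]$ arrive in uniform random order; for $r=2$
this is the Erd\H{o}s--R\'enyi process. Its first $O(n)$ edges are distributed
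as ours conditioned on an event whose probability stays bounded away from $0$.
So it inherits all statements about these edges that hold with probability
tending to $1$ (w.h.p.), and all tightness statements.

\subsection{Statement of results}
Put $p_j(x)=e^{-x}x^j/j!$ and $P_j(x)=\sum_{i\geq j}p_i(x)$, and let
\[ \beta=(r-1)(k-1)\geq2,\qquad
\varphi(x)=1-\beta\,p_{k-1}(x)/P_{k-1}(x). \]
The ratio $P_{k-1}/p_{k-1}$ is a power series with positive coefficients and
constant term $1$. Hence $\varphi'>0$, and $\varphi$ has a unique zero
$\xi>0$. Define
\[ q=P_{k-1}(\xi),\qquad c_*=\frac{\xi}{rq^{r-1}},\qquad
\gamma=\frac{\varphi'(\xi)}{q}, \]
\[ \kappa=\left(\frac{2}{\gamma(\beta-1)}\right)^{1/3},\qquad
\alpha=\left(\frac{2}{\gamma rq^r}\right)^{1/2}. \]
For the $3$-core of a graph, $c_*\approx1.675$, $\kappa\approx1.34$ and
$\alpha\approx2.06$. We shall use the law of large numbers for cores
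\cite{PSW,Mo,CW}: in probability, $M/n\to c_*$, and for $c>c_*$
\begin{equation}\label{lln}
n^{-1}\#\{\mbox{vertices in the core of }G_{\lfloor cn\rfloor}\}\to P_k(x(c)),
\end{equation}
where $x(c)>\xi$ is the largest root of $x=rcP_{k-1}(x)^{r-1}$. Note that
$x(c)\downarrow\xi$ as $c\downarrow c_*$.

Let $B$ be a two-sided standard Brownian motion, let $W(t)=B(t)+t^2$, and let
$\tau$ be the location of the minimum of $W$. Set
\[ L_-=\int_{-\infty}^{\tau}\frac{dt}{W(t)-W(\tau)},\qquad
L_+=\int_{\tau}^{\infty}\frac{dt}{W(t)-W(\tau)}. \]
These variables are finite, positive and equal in law (section
\ref{sec-limit}). Here is the main result.

\begin{thm}\label{T1}
As $n\to\infty$,
\[ n^{-1/3}\bigl(s(G_M),\,s(K-e_M)\bigr)\cd\kappa\,(L_-,L_+). \]
\end{thm}

By Lemma \ref{sandwich} below, $\max_{m\leq M}s(G_m)$ lies between the maximum
and the sum of $s(G_M)$ and $s(K-e_M)$. This gives

\begin{crl}\label{C1}
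The variable $n^{-1/3}\max_{m\leq M}s(G_m)$ and its reciprocal are tight. The
same holds for the simple process.
\end{crl}

A deterministic $m$ typically misses $M$ by at least order $\sqrt n$, and the
stripping is then faster. Define
\[ \psi_n(\Delta)=\left\{\begin{array}{ll}
\pi\alpha\sqrt{n/|\Delta|}&\mbox{if }\Delta<0,\\[2pt]
\frac{\alpha}{4}\sqrt{n/\Delta}\,\log(\Delta^3/n)&\mbox{if }\Delta>n^{1/3},
\end{array}\right. \]
and $\psi_n(\Delta)=1$ otherwise (this last value plays no role).

\begin{thm}\label{T2}
For every deterministic sequence $m=m(n)$ and all $\eta,\eps>0$,
\[ \PP\left(|m-M|\leq n^{1-\eta},\
\left|\frac{s(G_m)}{\psi_n(m-M)}-1\right|>\eps\right)\to0. \]
The same holds for the simple process.
\end{thm}

In the simple process $(M-c_*n)/\sqrt n$ is tight, by Kim \cite{Kim}. For
$r=2$ it converges to a centered normal law with some variance $\sigma_k^2>0$,
by Janson and Luczak \cite{JL2}. Together with Theorem \ref{T2} and Lemma
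\ref{spread} below, these facts yield

\begin{crl}\label{C2}
Consider the simple process.\\
(i) Let $m=c_*n+O(\sqrt n)$. Put $S_n=s(G_m)/n^{1/4}$ if the core of $G_m$ is
empty, and $S_n=s(G_m)/(n^{1/4}\log n)$ otherwise. Then $S_n$ and $1/S_n$ are
tight. If $r=2$ and $(m-c_*n)/\sqrt n\to z$, then
\[ S_n\cd\frac{\alpha}{\sqrt{|Z|}}
\left(\pi\ind_{\{Z<0\}}+\tfrac18\ind_{\{Z>0\}}\right), \]
where $Z$ is normal with mean $z$ and variance $\sigma_k^2$.\\
(ii) Let $0<\delta<1/2$. In probability,
$s(G_m)\sim\pi\alpha n^{\delta/2}$ if $c_*n-m\sim n^{1-\delta}$, and
$s(G_m)\sim\frac{\alpha}{4}(2-3\delta)n^{\delta/2}\log n$ if
$m-c_*n\sim n^{1-\delta}$.
\end{crl}

The method comes from \cite{AMP}. There, independent marks define a single
walk, and different orders of service turn that walk into different trees with
the same law. In breadth-first order the walk lists the sizes of the
generations, so the height becomes an integral $\int ds/X_s$ of the walk seen
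from its minimum, as in Jeulin's identity \cite{Je}.

Here the marks sit on the incidences between vertices and edges, and rounds
take the place of generations. The freedom of order is what lets us handle the
random time $M$. To find $M$ one would remove edges one at a time, whereas to
count the rounds for $G_M$ one must remove them all at once. We therefore build
one copy of the process for each candidate number of removed edges, all from
the same walk. We then show that the candidate indicated by the minimum of the
walk is correct in its own copy.

\subsection{Discussion}
When $m/n$ stays away from $c_*$, the stripping number is $O(\log n)$
(Achlioptas and Molloy \cite{AM}), and it is of order $\log\log n$ below the
threshold (Jiang, Mitzenmacher and Thaler \cite{JMT}). The closest work is
that of Gao and Molloy \cite{GM} and Gao \cite{Gao}. They showed that for
$m=c_*n\pm n^{1-\delta}$ with $\delta<1/2$ it is $n^{\delta/2}$ up to a
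logarithmic factor. Inside the window their results give a lower bound
$n^{1/4-o(1)}$ but no matching upper bound, and to our knowledge the order of
magnitude there has remained open. Corollary \ref{C2} settles it, and supplies
the constants outside the window.

Some of the answers have been predicted in the physics literature. The inverse
square root below the threshold appears in the mean-field analysis of Baxter
et al.\ \cite{Ba}. A final cascade lasting about $n^{1/3}$ steps is described,
on the basis of simulations and branching heuristics, by Zhou et al.\
\cite{Zh} for interdependent networks and by Lee et al.\ \cite{Lee} for a class
of models including cores.

Several tools are borrowed. Marks were used to study cores by Kim \cite{Kim},
in his cut-off line algorithm, and by Janson and Luczak \cite{JL1}. Dembo and
Montanari \cite{DM} found the minimum of a Brownian motion with parabolic drift
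in the probability that a hypergraph has a $2$-core. Bounding a number of
generations by a sum of reciprocal queue lengths is a device of Addario-Berry
\cite{AB}. Lemma \ref{spread} adapts an argument of Wilson \cite{Wi}.

\section{The variables $L_-$ and $L_+$}\label{sec-limit}

\begin{lmm}\label{limit}
Almost surely $W$ has a unique minimizer and $0<L_\pm<\infty$. The pair
$(L_-,L_+)$ is exchangeable.
\end{lmm}

\begin{proof}
Since $W(t)/t^2\to1$ as $|t|\to\infty$, the minimum is attained and the
integrals converge at infinity. On $[-T,T]$ the law of $W-W(-T)$ is equivalent
to that of a Brownian motion, by the Cameron--Martin theorem. A Brownian motion
on a compact interval has a unique minimizer, and seen from there in either
direction it is a rescaled meander \cite{De}. The law of the meander is
absolutely continuous with respect to that of a three-dimensional Bessel
process $R$ on $[0,1]$ \cite{Im}, and $\EE\int_0^1dt/R_t<\infty$ by scaling.
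Letting $T\to\infty$ proves the first assertion. The second holds because
$W(-\,\cdot)$ has the law of $W$.
\end{proof}

\section{Constructions of the hypergraph and the associated walk}

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, and
$n$ is large. An event has {\em overwhelming probability} if its complement has
probability $O(n^{-A})$ for every $A$. We work with $(G_m,m\leq m_0)$, where
$m_0=\lfloor c_0n\rfloor$ and the constant $c_0\in(c_*,2c_*)$ will be chosen in
section \ref{sec-descent}.

\subsection{The marks}
Each edge consists of $r$ {\em points}, and each point belongs to a vertex.
Given the degrees, $G_{m_0}$ is obtained by grouping the points into edges
uniformly at random, and then numbering the edges uniformly at random. We
reveal the grouping one edge at a time, and delete each edge as it is revealed.
A {\em draw} selects a uniform remaining point and removes it. There are two
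operations:\\
$\bullet$ delete a uniform remaining edge, called a {\em seed}, by making $r$
draws;\\
$\bullet$ {\em serve} a given point, that is, remove it and delete its edge by
making $r-1$ draws.\\
After any sequence of operations the grouping of the remaining points is still
uniform. A vertex and its points are {\em heavy} while the vertex has at least
$k$ remaining points, and {\em light} otherwise. Only light points will be
served.

Give each vertex $v$ an independent Poisson process $N_v$ of rate $1$ on
$(0,\infty)$. Take the $rm_0$ lowest atoms as the points, and call their
locations {\em marks}. The degrees then have the correct law. The {\em level}
starts at the next atom. When $Q$ light and $H$ heavy points remain, a draw is
made as follows. With probability $Q/(Q+H)$ take a uniform light point, using
auxiliary randomness. Otherwise take the heavy point with the largest mark, and
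lower the level to that mark.

By induction, the heavy vertices are those with at least $k$ atoms strictly
below the level, and these atoms are their remaining points. Given the degrees
and all choices so far, their marks are independent and uniform below the
level. So each draw is indeed uniform.

Call an atom {\em high} if it is the $d$-th atom of its vertex for some
$d\geq k$, and {\em fatal} if $d=k$. Whatever operations we perform, the heavy
draws use the high atoms in decreasing order, and a vertex becomes light
exactly when its fatal atom is drawn. Put
$i_*=\lfloor n\int_0^\xi P_{k-1}\rfloor$. We are at {\em position} $i$ when
$i_*-i$ high atoms lie strictly below the level, so each heavy draw increases
the position by $1$. Define the walk $(X(i),i\leq i_*)$ by $X(0)=0$ and
\[ X(i+1)-X(i)=\left\{\begin{array}{ll}
\beta-1&\mbox{if the $(i_*-i)$-th lowest high atom is fatal,}\\
-1&\mbox{otherwise.}\end{array}\right. \]
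The walk depends on the Poisson processes alone. So do the numbers $V(i)$ and
$H(i)$ of heavy vertices and heavy points at position $i$, and the conditional
mean $\mu(i)$ of $X(i+1)-X(i)$ given the past.

\subsection{The breadth-first construction}
Keep the light points in a queue, which they join at the back as they become
light. A {\em run} deletes a prescribed number $J\geq0$ of seeds, and then
serves the first point of the queue until the queue is empty. What remains is
the core of the hypergraph deprived of the seeds. The {\em initial run} starts
from $G_{m_0}$ with no seeds. All other runs start from a core.

After $t$ draws of a run, write $i_t$ for the position, $Q_t$ for the length of
the queue and $\ell_t$ for the number of light draws so far. The {\em debt}
$D_t$ is $(r-1)Q_t$ plus the number of draws still needed to complete the seeds
or the current service. Starting a service does not change the debt. A light
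draw lowers it by $r$. A heavy draw lowers it by $1$, and if fatal also adds
$k-1$ points to the queue. Hence
\begin{equation}\label{debt}
D_t=D_0+X(i_t)-X(i_0)-r\ell_t,
\end{equation}
with $D_0=rJ$ for a run started from a core. The run ends when the debt reaches
$0$. Sums over $t$ will only include times before the end.

Once the seeds are deleted, disposing of the points then in the queue performs
one round. Disposing of the points then in the queue performs the next round,
and so on. The number of rounds of the run differs from the stripping number by
at most $1$, because a round that deletes no edge is the last.

\begin{lmm}\label{rounds}
(a) The number of rounds that meet a given time interval is at most
$2+r\beta\sum 1/D_t$, the sum being over that interval.\\
(b) Suppose that a round starts with debt $D$ and contains $o(D)$ light draws,
and that $D_t\sim D$ throughout. Then it contributes $1+o(1)$ to $\sum1/D_t$,
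and also to the sum over heavy draws only, which has one term for each
position.
\end{lmm}

\begin{proof}
Consider a round with initial debt $D$ and $N$ draws, of which $\ell$ are
light. Each of its $D/(r-1)$ initial points is either served or drawn, so
$D-(r-1)\ell\leq N\leq D$. This gives (b). It also gives $N\geq D/r$, while
$D_t\leq\beta D$ during the round. So each complete round contributes at least
$1/(r\beta)$ to the sum.
\end{proof}

\subsection{Going back in time}
Suppose we have reached the core $K'$ of $G_{m'}$. Given the past, the indices
of its edges form a uniform injection into $[m']$. We may go back to a
prescribed time $m<m'$, in which case a hypergeometric number $J$ of edges of
$K'$ are lost. We may also go back just far enough to lose a prescribed number
$J$ of them. In both cases a run with $J$ seeds strips $G_m\cap K'$, and we can
continue in the same way from its core. The next lemma compares this with
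stripping $G_m$ itself.

\begin{lmm}\label{sandwich}
Let $G\subseteq G'$, and let $K'$ be the core of $G'$. Then $G$ and $G\cap K'$
have the same core, and
\[ s(G\cap K')\leq s(G)\leq s(G\cap K')+s(G'). \]
\end{lmm}

\begin{proof}
A round preserves inclusion, and $G\cap K'$ lies between $G$ and its core. This
gives the first assertion and the lower bound. After $s(G')$ rounds, what
remains of $G$ lies between $G\cap K'$ and the same core, which gives the upper
bound.
\end{proof}

In particular $s(G_m)$ increases with $m$ for $m<M$, and $s(G_{M-1})$ lies
between $s(K-e_M)$ and $s(K-e_M)+s(G_M)$, as needed for Corollary \ref{C1}.

The end of a collapse is handled by a standard estimate (compare \cite{Lu}).

\begin{lmm}\label{sparse}
There is $\nu\in(0,P_k(\xi))$, independent of $c_0$, such that w.h.p.\ every
subhypergraph of $G_{m_0}$ with at most $\nu n$ vertices strips to nothing in
$C\log n$ rounds.
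\end{lmm}

\begin{proof}
Since $k(r-1)-r=\beta-1>0$, we can choose $\lambda$ with
$1/(r-1)<\lambda<k/r$. For small $\nu$, the probability that some set of
$v\leq\nu n$ vertices spans at least $\lambda v$ edges is at most
\[ \sum_{1\leq v\leq\nu n}\binom nv\binom{m_0}{\lceil\lambda v\rceil}
\left(\frac vn\right)^{r\lceil\lambda v\rceil}
\leq\sum_{1\leq v\leq\nu n}\left(C(v/n)^{\lambda(r-1)-1}\right)^v\to0. \]
Outside this event, each round keeps at most a fraction $r\lambda/k<1$ of the
vertices.
\end{proof}

\section{Convergence at the birth of the core}
We state four propositions, postpone their proofs to section \ref{sec-est}, and
deduce Theorem \ref{T1}.

Choose $x_->0$ with $P_k(x_-)=\nu/2$, and put $x_+=2rc_*+1$ and
$\Phi(x)=\int_x^\xi P_{k-1}$. Let $\II$ be the set of integers in
$[n\Phi(x_+),n\Phi(x_-)]$. W.h.p.\ the initial run starts in $\II$. Put
$a=(\beta-1)\kappa^2$ and $b=(\beta-1)\kappa$.

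\begin{prp}\label{walk}
(a) With overwhelming probability, uniformly in $i\in\II$ and with
$x=\Phi^{-1}(i/n)$,
\begin{equation}\label{reg}
\left(\frac{V(i)}n,\frac{H(i)}n,\mu(i)\right)
=\bigl(P_k(x),\,xP_{k-1}(x),\,-\varphi(x)\bigr)+O(n^{-1/2}\log n),
\end{equation}
\begin{equation}\label{parab}
X(i)=\frac{\gamma i^2}{2n}+O\left(\frac{|i|^3}{n^2}+\sqrt{|i|}\log n\right).
\end{equation}
(b) There is $\eps_0>0$ such that for $w\geq n^{2/3}$, with probability at
least $1-Cn^2/w^3-o(1)$,
\[ \left|X(i)-\frac{\gamma i^2}{2n}\right|\leq\frac{\gamma i^2}{200n}
\quad\mbox{whenever }w\leq|i|\leq\eps_0n. \]
(c) The process $X(\lfloor an^{2/3}t\rfloor)/(bn^{1/3})$ converges in law to
$W$, for uniform convergence on compact sets.
\end{prp}

From now on we kill the walk and all runs at the first position of $\II$ where
(\ref{reg}) fails. With overwhelming probability this changes nothing. A run
that leaves $\II$ has fewer than $\nu n$ heavy vertices. On the event of Lemma
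\ref{sparse} it then reaches the empty core in $O(\log n)$ further rounds.

For $n^{2/3}\leq w\leq n$ put
\[ \chi(w)=\frac nw\log\frac{2w^3}{n^2}. \]

\begin{prp}\label{harm}
Consider any run from a stopping time onwards, conditionally on its past, for
as long as it stays in $\II$.\\
(a) Let $A\geq1$ and $\delta\geq0$. If the increments of $D$ have conditional
means at most $\delta$ up to some stopping time, then, summing up to that time,
\[ \EE\sum\ind_{\{D_t\leq A\}}/D_t\leq CAe^{C\delta A}. \]
(b) For $n^{2/3}\leq w\leq n$, we have
$\EE\sum\ind_{\{|i_t|\geq w\}}/D_t\leq C\chi(w)$.\\
(c) From position $w\geq n^{2/3}$ and debt $d$, the run ends inside $\II$ with
probability at most $e^{-cwd/n}+e^{-cn^{1/3}}$.
\end{prp}

We approach the time $M$ from above, by a procedure called the {\em descent}.
At stage $j$ we have reached the core $K_j$ of $G_{m_j}$, at position $-u_j$.
Stage $0$ is given by the initial run. To pass to stage $j+1$, go back in time
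until $\lfloor\gamma u_j^2/(3rn)\rfloor$ edges of $K_j$ are lost, and perform
the corresponding run. The descent {\em to $w$} stops at the first stage $j_*$
with $u_{j_*}\leq2w$.

\begin{prp}\label{descent}
One can choose $c_0$ so that the following holds for $n^{2/3}\leq w=o(n)$.
There is an event, called {\em success}, determined by the descent and of
probability at least $1-Cn^2/w^3-o(1)$, on which $u_0\geq cn$ and
$1/2\leq u_{j+1}/u_j\leq2/3$ for all $j<j_*$. Moreover
\[ \EE\bigl[s(G_{m_{j_*}});\mbox{success}\bigr]\leq C\chi(w), \]
and w.h.p.\ success implies $s(G_{m_j})\leq(n/u_j)\log^3n$ for all $j\leq j_*$.
\end{prp}

The last proposition controls the walk close to its minimum.

\begin{prp}\label{nearmin}
Fix $T>0$. Let $w=\lfloor aTn^{2/3}\rfloor$ and $X_*=\min_{|i|\leq2w}X(i)$.
There is $C_T$ such that for all $A\geq1$,
\[ \EE\sum_{-2w\leq i\leq w}\frac{\ind_{\{X(i)-X_*\leq A\}}}{1+X(i)-X_*}
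\leq C_TA. \]
\end{prp}

\subsection{Proof of Theorem \ref{T1}}
Fix a large $T$, and take $w$ and $X_*$ as in Proposition \ref{nearmin}. Write
$\eps_T$ for any quantity whose upper limit in $n$ tends to $0$ as
$T\to\infty$. Perform the descent to $w$. Except with probability $\eps_T$ it
succeeds, and ends with the core $K'$ of some $G_{m'}$ at a position $-u$,
where
\begin{equation}\label{start}
w\leq u\leq2w,\qquad s(G_{m'})\leq T^{-1/2}n^{1/3}.
\end{equation}
By Skorokhod's representation theorem we may suppose that the convergence in
Proposition \ref{walk}(c) is almost sure. Except with probability $\eps_T$ we
have $|\tau|<T/2$ and $W(T)-W(\tau)>T^2/2$. We work on these events. For large
$n$ the minimum $X_*$ is then attained inside $(-w,w)$.

\medskip\noindent{\em Step 1: a family of constructions.}
For each $J$ smaller than the number of edges of $K'$, continue the descent as
follows. First delete the last $J$ edges of $K'$, by a run with $J$ seeds. Next
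toss a coin with the appropriate bias to decide whether the $(J+1)$-th last
edge of $K'$ lies in the core that is left. If it does, perform a second run,
with one seed. Finally reveal everything else. The result is a process
$G^J=(G^J_m,m\leq m_0)$ with the same conditional law as $G=(G_m,m\leq m_0)$,
given the descent.

Let $A_J$ be the following event: the core has at least $\nu n$ vertices when
the last $J$ edges of $K'$ are deleted, and fewer when the last $J+1$ are. For
a single process these events are disjoint. Hence, however the $G^J$ are
coupled, for any random index $J^\circ$ and any functional $F\geq0$,
\begin{equation}\label{select}
\EE F(G)\geq\sum_J\EE\bigl[F(G^J);\,G^J\in A_J\bigr]
\geq\EE\bigl[F(G^{J^\circ});\,G^{J^\circ}\in A_{J^\circ}\bigr].
\end{equation}
We shall find a coupling and an index such that $G^{J^\circ}\in A_{J^\circ}$
with probability $1-\eps_T$. By (\ref{select}), the laws of $G$ and
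$G^{J^\circ}$ are then within $\eps_T$ in total variation.

\medskip\noindent{\em Step 2: the coupling.}
All constructions use the same marks, and the same uniform variable for the
coin. Number the draws consecutively through both runs. Take independent
uniform variables $U_0,U_1,\ldots$, common to all $J$, and let draw $t+1$ be
light when $U_t$ is at most the current value of $Q/(Q+H)$. Once a construction
reaches position $w$, it switches to fresh auxiliary randomness.

Put $J_0=\lfloor(X(-u)-X_*)/r\rfloor$. For $0\leq t<4w$, put
$\bar\imath_t=\min(t-u,w)$ and
\[ \bar Q_t=\frac{\min(rJ_0,t)+X(\bar\imath_t)-X(-u)}{r-1},\qquad
\bar p_t=\frac{\bar Q_t}{\bar Q_t+H(\bar\imath_t)}. \]
These quantities are independent of the $U_t$, and
$\max_t|\bar p_t|=O_P(n^{-2/3})$. So the set
$\LL=\{t<4w:U_t\leq\bar p_t\}$ has size $O_P(1)$. W.h.p.\ $|\LL|\leq\log n$,
and no $t<4w$ satisfies $|U_t-\bar p_t|\leq n^{-1}\log^2n$. Assume this.

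We claim that for $J_0\leq J\leq J_0+\log n$, until position $w$ is reached,
draw $t+1$ of the two runs is light exactly when $t\in\LL$. Suppose this holds
for the first $t$ draws. Then $i_t=\bar\imath_t+O(\log n)$. The number of draws
needed to complete the seeds or the current service is $(rJ-t)_++O(1)$, so
(\ref{debt}) gives $Q_t=\bar Q_t+O(\log n)$. The next draw is therefore light
with probability $\bar p_t+O(n^{-1}\log n)$, and the claim follows by
induction.

Thus all these constructions share the values $\ell_t=|\LL\cap[0,t)|$ and
$i_t=t-u-\ell_t$. Let $N\leq4w$ be the first $t$ with $i_t=w$, and define
\[ Y_t=X(i_t)-X(-u)-r\ell_t,\qquad
J^\circ=\Bigl\lfloor-\frac1r\min_{t\leq N}Y_t\Bigr\rfloor. \]
Then $J_0\leq J^\circ\leq J_0+|\LL|$, and
\[ rJ^\circ+\min_{t\leq N}Y_t\leq0<r(J^\circ+1)+\min_{t\leq N}Y_t. \]
In construction $J^\circ$ the debt of the first run is $rJ^\circ+Y_t$. So this
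run ends by time $N$, leaving a core with more than $\nu n$ vertices. Only
$O(w)$ edges have been deleted, so w.h.p.\ the coin calls for a second run. Its
debt is $r(J^\circ+1)+Y_t$, which stays positive up to time $N$. In both runs,
\begin{equation}\label{close}
\bigl|D_t-(X(i_t)-X_*)\bigr|\leq r(|\LL|+1),\qquad t\leq N.
\end{equation}

In particular $D_N\geq bT^2n^{1/3}/3$. The choice of $J^\circ$ involves neither
the marks still unused at position $w$ nor the fresh randomness. So Proposition
\ref{harm} applies to the rest of the second run. By part (c) the run leaves
$\II$, except with probability $\eps_T$, and then
$G^{J^\circ}\in A_{J^\circ}$.

\medskip\noindent{\em Step 3: counting rounds in $G^{J^\circ}$.}
Measure positions in units of $an^{2/3}$. By (\ref{close}) the debt at rescaled
position $y$ is $bn^{1/3}(W(y)-W(\tau)+o(1))$, uniformly up to time $N$. Since
the minimizer is unique, the first run ends, and the second begins, at
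$\tau+o(1)$. The seeds use only $O_P(n^{1/3})$ draws.

Fix $\eps>0$. Outside $(\tau-\eps,\tau+\eps)$ the debt is of order $n^{1/3}$,
so a round has rescaled length $o(1)$, and Lemma \ref{rounds}(b) applies. As
$a/b=\kappa$, the numbers of rounds that the two runs spend outside this
interval before time $N$ are, up to $o(n^{1/3})$,
\[ \kappa n^{1/3}\int_{-u/(an^{2/3})}^{\tau-\eps}\frac{dy}{W(y)-W(\tau)}
\quad\mbox{and}\quad
\kappa n^{1/3}\int_{\tau+\eps}^{T}\frac{dy}{W(y)-W(\tau)}. \]
Inside the interval, (\ref{close}) and $D_t\geq1$ give
\[ \frac1{D_t}\leq\frac{(r+2)(|\LL|+1)}{1+X(i_t)-X_*}. \]
Given $\zeta>0$, we have $X-X_*\leq\zeta n^{1/3}$ throughout the interval with
probability close to $1$, if $\eps$ is small. There are at most $|\LL|$ light
draws, and $|\LL|$ is tight. So Proposition \ref{nearmin} and Lemma
\ref{rounds}(a) show that the number of rounds in the interval, divided by
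$n^{1/3}$, tends to $0$ in probability as $n\to\infty$ and then $\eps\to0$.

After time $N$, the expected number of rounds inside $\II$ is at most
$C\chi(w)\leq Cn^{1/3}T^{-1}\log T$, by Proposition \ref{harm}(b). By Step 1,
the conclusion of Lemma \ref{sparse} holds for $G^{J^\circ}$ except with
probability $\eps_T$. Then only $O(\log n)$ further rounds occur, and the two
runs strip $G_M\cap K'$ and $K-e_M$ respectively. By Lemma \ref{sandwich} and
(\ref{start}), $s(G_M)$ is within $T^{-1/2}n^{1/3}$ of $s(G_M\cap K')$. Letting
$n\to\infty$, then $\eps\to0$, then $T\to\infty$, and using Lemma \ref{limit},
we obtain the theorem. \qed

\section{A prescribed number of edges}

\subsection{The spread of $M$}

\begin{lmm}\label{spread}
If $m/n\to c_*$, then $\limsup_n\PP(|M-m|\leq y\sqrt n)\leq Cy$ for all $y>0$.
\end{lmm}

\begin{proof}
By (\ref{lln}) and (\ref{reg}), the fraction of the edges of $G_{m_0}$ that lie
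in its core $K_0$ converges in probability to $P_{k-1}(x(c_0))^r\in(0,1)$.
Condition on $K_0$ and on the relative order of its edges. This determines the
least $h$ such that the first $h$ edges of $K_0$ contain a nonempty core. If
$M=m'$, then exactly $h$ of $e_1,\ldots,e_{m'}$ belong to $K_0$. For
$|m'-m|\leq y\sqrt n$, the number that belong to $K_0$ is hypergeometric with
variance at least $cn$. So it equals $h$ with probability at most $C/\sqrt n$.
Sum over $m'$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We may suppose that $\eta\leq1/10$ and, passing to subsequences, that
$m/n\to c_*$. By Lemma \ref{spread} it is enough to work on the event
\begin{equation}\label{range}
n^{1/3+\eta}\leq|m-M|\leq n^{1-\eta}.
\end{equation}
The descent to $n^{2/3+\eta/4}$ succeeds w.h.p. Call stage $j$
{\em admissible} if $n^{2/3+\eta/2}\leq u_j\leq n^{1-\eta/3}$. At such a stage
write $u=u_j$ and $\Lambda=u^2/n$. Let $\rho\geq c$ be the fraction of the
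edges of $G_{m_j}$ that lie in $K_j$, and put
\[ \hat M=m_j-\frac{\gamma\Lambda}{2r\rho}. \]

\medskip\noindent{\em Step 1: $\hat M$ predicts $M$.}
Suppose that from an admissible stage we go back directly to a time $m'$,
determined by the past, with $0\leq m_j-m'\leq C\Lambda$. We claim that with
overwhelming probability the resulting run satisfies
\begin{equation}\label{approx}
D_t=\frac{\gamma i_t^2}{2n}+r\rho(\hat M-m')+O(\Lambda n^{-\eta/4}),\qquad
\ell_t\leq\Lambda n^{-\eta/4},
\end{equation}
until it ends or reaches position $u$. Indeed, the number of seeds is
$\rho(m_j-m')+O(\sqrt\Lambda\log n)$ by Hoeffding's inequality, and the error
in (\ref{parab}) is $O(\Lambda n^{-\eta/4})$ for $|i|\leq u$. By (\ref{debt}),
$D_t$ and $\ell_t$ are then $O(\Lambda)$. So there are at most $3u$ draws, each
light with conditional probability $O(\Lambda/n)$. Chernoff's bound gives the
estimate on $\ell_t$, and (\ref{debt}) gives the estimate on $D_t$.

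Apply this with $m'=\lfloor\hat M\pm\Lambda n^{-\eta/5}\rfloor$. With the plus
sign the run ends before position $0$, so $G_{m'}$ has a nonempty core. With
the minus sign it reaches position $u$ with debt at least $c\Lambda$. By
Proposition \ref{harm}(c), the core of $G_{m'}$ then has fewer than $\nu n$
vertices with overwhelming probability. These conclusions concern only the
joint law of the process and of the descent up to stage $j$, so they hold
however the construction is continued. There are $O(\log n)$ stages. By Lemma
\ref{sparse}, w.h.p.
\begin{equation}\label{predict}
|M-\hat M|\leq2\Lambda n^{-\eta/5}\quad\mbox{at every admissible stage.}
\end{equation}

Stop the descent at the first admissible stage such that
\[ \Lambda/\log^9n\leq|m-\hat M|\leq\Lambda/\log^7n. \]
On (\ref{range}) and (\ref{predict}) there is such a stage, because successive
values of $\Lambda$ have bounded ratio. At that stage $m<m_j$ and
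$m-\hat M\sim m-M$. Also $m_j\sim c_*n$, so (\ref{reg}) gives
$\rho\to\xi q/(rc_*)=q^r$. By Proposition \ref{descent},
\[ s(G_{m_j})\leq(n/u)\log^3n=o\bigl(\sqrt{n/|m-M|}\bigr). \]
By Lemma \ref{sandwich} it remains to count the rounds of the run from $m_j$ to
$m$. Put
\[ d=r\rho(\hat M-m)\sim rq^r(M-m),\qquad f(i)=\frac{\gamma i^2}{2n}+d. \]
Then (\ref{approx}) says that $D_t=f(i_t)+o(|d|)$ and $\ell_t=o(|d|)$. The
seeds use $o(u)$ draws. Since $f'=o(1)$ on $[-u,u]$, Lemma \ref{rounds}(b)
applies wherever $f\geq c|d|$.

\medskip\noindent{\em Step 2: the case $d>0$.}
As $u^2/n\gg d$, the number of rounds before position $u$ is asymptotic to
\[ \int_{-\infty}^{\infty}\frac{di}{f(i)}=\pi\sqrt{\frac{2n}{\gamma d}}
\sim\psi_n(m-M). \]
By Proposition \ref{harm}(b) and Lemmas \ref{rounds}(a) and \ref{sparse}, there
are $O_P((n/u)\log n)$ later rounds, which is negligible.

\medskip\noindent{\em Step 3: the case $d<0$.}
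Let $-v$ be the negative zero of $f$, and put
\[ \delta=\frac{\gamma v}n=\sqrt{\frac{2\gamma|d|}n},\qquad
A=\frac{\sqrt{\log n}}{\delta}. \]
By (\ref{range}), both $A$ and $|d|/A$ exceed a positive power of $n$. The run
ends at position $-v(1+o(1))$. Fix a small $\eps>0$, and let $t_1$ be the time
at which it reaches $-(1+\eps)v$. Integrating $1/f$ shows that $O(1/\delta)$
rounds precede $t_1$, and $D_{t_1}$ is of order $|d|$.

After $t_1$, stop the run if its position exceeds $-(1-\eps)v$ or its debt
exceeds $|d|$. By (\ref{approx}), w.h.p.\ neither happens. A draw is now light
with probability $O(|d|/n)=o(\delta)$. So by (\ref{reg}) each increment of $D$
has conditional mean between $-(1+2\eps)\delta$ and $-(1-2\eps)\delta$.

Let $t_2$ be the first time after $t_1$ at which $D_t\leq A$ or the run is
stopped, and let $S=\sum_{t_1\leq t<t_2}1/D_t$. Expand the increments of
$\log D_t$ to second order. Since $\sum1/D_t^2\leq S/A=o(\delta S)$, we get
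\[ \left|\log(D_{t_1}/D_{t_2})-\delta S-Z\right|\leq3\eps\delta S, \]
where $Z$ is a sum of martingale differences with $\EE Z^2\leq C\,\EE S/A$.
Taking expectations gives $\EE S\leq C\delta^{-1}\log n$, and therefore
$Z=o_P(\log n)$. W.h.p.\
$\log(D_{t_1}/D_{t_2})\sim\frac12\log(|d|^3/n)$, which is of order $\log n$.
Hence w.h.p.\ $S$ is within a factor $1\pm4\eps$ of
\[ \frac{1}{2\delta}\log\frac{|d|^3}{n}\sim\psi_n(m-M). \]
Because $A$ exceeds a power of $n$, Azuma's inequality shows that, with
overwhelming probability, every round that starts in $[t_1,t_2)$ satisfies the
hypotheses of Lemma \ref{rounds}(b). So there are $(1+o(1))S$ such rounds.

After $t_2$ the debt is a nonnegative supermartingale, so w.h.p.\ it stays
below $A(\log n)^{1/4}$. By Proposition \ref{harm}(a), with drift bound $0$,
and Lemma \ref{rounds}(a), the number of remaining rounds is
$O_P(A(\log n)^{1/4})=o_P(\delta^{-1}\log n)$. Since $\eps$ is arbitrary,
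Theorem \ref{T2} follows. \qed

\section{Estimates for the walk and the debt}\label{sec-est}

\subsection{Proof of Proposition \ref{walk}}
The three quantities
\[ \sum_v(N_v(x)-k+1)_+,\qquad\#\{v:N_v(x)\geq k\},\qquad
\#\{v:N_v(x)\geq k+1\} \]
increase with $x$, and have means $n\int_0^xP_{k-1}$, $nP_k(x)$ and
$nP_{k+1}(x)$. Each is a sum of independent variables with exponential moments.
Apply Bernstein's inequality on a grid of mesh $1/n$. With overwhelming
probability, all three are within $O(\sqrt n\log n)$ of their means for all
$x\leq2x_+$.

The first quantity counts high atoms, so the level at position $i\in\II$ is
$\Phi^{-1}(i/n)+O(n^{-1/2}\log n)$. We have $H(i)=i_*-i+(k-1)V(i)$. The next
heavy draw is fatal with probability
\[ \frac{k\,\#\{\mbox{vertices with exactly $k$ points}\}}{H(i)}
=\frac{p_{k-1}(x)}{P_{k-1}(x)}+O(n^{-1/2}\log n). \]
This proves (\ref{reg}). The derivative of $-\varphi\circ\Phi^{-1}$ is
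$\varphi'/P_{k-1}>0$, so
\begin{equation}\label{drift}
\mu(i)=\gamma i/n+O(i^2/n^2+n^{-1/2}\log n),
\end{equation}
and
\begin{equation}\label{sign}
c\leq n\mu(i)/i\leq C\qquad\mbox{for }i\in\II,\ |i|\geq n^{2/3}.
\end{equation}

The variables $X(i+1)-X(i)-\mu(i)$ are bounded martingale differences. So
(\ref{parab}) follows from (\ref{drift}) and Azuma's inequality.

For (b), the errors in (\ref{drift}) add up to at most $\gamma i^2/(400n)$ when
$n^{2/3}\leq|i|\leq\eps_0n$ and $\eps_0$ is small. By Doob's inequality the
martingale part oscillates by more than $\gamma v^2/(400n)$ on $[-2v,2v]$ with
probability at most $Cn^2/v^3$. Sum over $v=w,2w,4w,\ldots$.

For $i=O(n^{2/3})$ the probability of a fatal draw tends to $1/\beta$, so the
conditional variance of a step tends to $\beta-1$. Since $\gamma a^2/2=b$ and
$(\beta-1)a=b^2$, part (c) follows from (\ref{drift}) and the martingale
functional central limit theorem. \qed

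\subsection{Proof of Proposition \ref{harm}}
Write $\Delta\in\{-r,-1,\beta-1\}$ for the next increment of the debt $D$. By
(\ref{reg}), a draw made inside $\II$ is light with probability at most
$\min(CD/n,1-c)$, and $\Delta<0$ with probability at least some constant $p>0$.
A run has $O(n)$ draws.

(a) Put $\lambda=2\delta/p$. Let $F$ vanish on $[A,\infty)$, with
\[ F'(y)=-\int_y^Ae^{\lambda(z-y)}\,\frac{dz}z\qquad(0<y\leq A). \]
Then $F$ is convex, and $0\leq F\leq Ae^{\lambda A}$ on $[0,\infty)$. On
$(0,A]$ the function $F''(y)=1/y+\lambda|F'(y)|$ is decreasing. So for
$1\leq D\leq A$,
\[ F(D+\Delta)-F(D)\geq F'(D)\Delta+\tfrac12F''(D)\ind_{\{\Delta<0\}}, \]
and the right side has conditional mean at least $p/(2D)$. For $D>A$ the
increment of $F$ is nonnegative. Optional stopping gives the bound
$(2/p)Ae^{\lambda A}$.

(b) Let $v\geq w$, and consider the time interval during which the position
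lies in $[v,2v)$, or the one during which it lies in $(-2v,-v]$. Put
$A=C_1n/v$, with $C_1$ a large constant, and $A'=2Av^3/n^2$.

By (a) and (\ref{sign}), the times with $D_t\leq A$ contribute at most $Cn/v$
to the expectation. The interval contains at most $Cv$ draws on average, so the
times with $D_t>A'$ contribute at most $Cv/A'\leq Cn/v$.

For the other times use $F(y)=\log((y+A)/(y+A'))$, whose range has length
$\log(2v^3/n^2)$. We have $0<F'(y)\leq1/y$ and $|F''|\leq2F'/A$, whence
\[ F(D+\Delta)-F(D)=F'(D)\bigl(\Delta+O(1/A)\bigr). \]
Multiply by the sign of the position and use (\ref{sign}). The conditional mean
is at least
\[ F'(D)\left(\frac{cv}n-\frac CA-\frac{CD}n\right)
\geq\frac{cv}{2n}F'(D)-\frac Cn, \]
if $C_1$ is large enough. Optional stopping gives
$\EE\sum F'(D_t)\leq C(n/v)\log(2v^3/n^2)$. Finally $F'(y)\geq1/(8y)$ on
$[A,A']$. Summing over $v=w,2w,4w,\ldots$ proves (b).

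(c) By (\ref{sign}) there is $c_1>0$ such that $\Delta$ has conditional mean at
least $c_1w/n$ whenever $D\leq c_1w$. Take $\lambda=c_2w/n$ with $c_2$ small.
At those times $e^{-\lambda D}$ decreases in conditional mean. At other times
it increases by at most $Ce^{-\lambda c_1w}\leq Ce^{-cn^{1/3}}$. Since
$e^{-\lambda D}=1$ at the end of the run, optional stopping gives the result.
\qed

\subsection{Proof of Proposition \ref{descent}}\label{sec-descent}
The constants in Propositions \ref{walk} and \ref{harm} do not depend on $c_0$,
and $\eps_0$ may be decreased. By (\ref{lln}) and (\ref{reg}), $u_0/n$
converges in probability to $-\Phi(x(c_0))>0$. Choose $c_0$ so that this limit
equals $\eps_0/2$. Define success by the conditions
$\eps_0/4\leq u_0/n\leq\eps_0$ and $1/2\leq u_{j+1}/u_j\leq2/3$ for $j<j_*$,
together with the requirement that the runs start in $\II$ and are not killed.

Consider the run from a position $-u$ with $2w<u\leq\eps_0n$, and put
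$\Gamma=\gamma u^2/(2n)$. On the event of Proposition \ref{walk}(b), equation
(\ref{debt}) gives
\begin{equation}\label{onestage}
\left|\frac{D_t+r\ell_t}{\Gamma}-\frac{i_t^2}{u^2}+\frac13\right|\leq0.03
\qquad\mbox{while }i_t\leq-u/2.
\end{equation}
So the run ends before position $-u/2$, and $D_t+r\ell_t\leq\Gamma$ throughout.
For small $\eps_0$ it has at most $u$ draws.

Among the first $u$ draws, the number of light draws made with debt at most
$\Gamma$ is dominated by a binomial variable with mean
$Cu\Gamma/n\leq C\eps_0\Gamma$. For small $\eps_0$ it exceeds $0.05\Gamma/r$
with probability at most $e^{-c\Gamma}\leq e^{-cn^{1/3}}$. Otherwise
(\ref{onestage}) shows that the debt is positive while $i_t\leq-2u/3$. A union
bound over $O(\log n)$ stages gives the stated probability of success.

Abandon the descent as soon as success is excluded. Let $s_j$ be one plus the
number of rounds that the run from stage $j$ begins at positions at most
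$-u_j/2$. By Lemma \ref{rounds}(a) and Proposition \ref{harm}(b), its
conditional mean is at most $C\chi(u_j/2)$. In the same way
$\EE[s(G_{m_0});\mbox{success}]\leq C\log n\leq C\chi(w)$. On success, Lemma
\ref{sandwich} gives
\[ s(G_{m_j})\leq s(G_{m_0})+s_0+\cdots+s_{j-1}. \]
The numbers $u_j/2$, $j<j_*$, exceed $w$ and decrease geometrically, and
$\chi(\lambda w)\leq C\lambda^{-1/2}\chi(w)$ for $\lambda\geq1$. This proves
the bound on the mean. Also $\EE\sum_j(u_j/n)s_j\leq C\log^2n$. Since $u_j$
decreases, the last assertion follows from Markov's inequality. \qed

\subsection{Proof of Proposition \ref{nearmin}}
Constants here may depend on $T$. On $[-2w,2w]$ we have
$|\mu(i)|\leq\delta:=Cn^{-1/3}$. The steps of $X$ are $-1$ and $\beta-1$, so
their squares are at least $1$. By a dyadic decomposition it is enough to show,
for integers $y\geq1$, that
\begin{equation}\label{count}
\EE\,\#\{i\in[-2w,w]:X(i)-X_*\leq y\}\leq Cy^2.
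\end{equation}
Put $R(i)=X(i)-\min_{[-2w,i]}X$. If $i$ is counted in (\ref{count}), then
$R(i)\leq y$, and $X\geq X(i)-y$ on $[i,i+w]$. We bound these two events in
turn.

Let $F$ vanish on $(-\infty,-1]$ and have $F''=\ind_{[-1,y+\beta]}$. Then $F$
is increasing and $F'\leq Cy$. If $\Delta$ is the next step of $X$, we have
$R(i+1)\geq R(i)+\Delta$, so
\[ F(R(i+1))-F(R(i))\geq F'(R(i))\Delta+\tfrac12\ind_{\{R(i)\leq y\}}. \]
Doob's inequality gives $\EE R(w+1)\leq C(\sqrt w+w\delta)\leq Cn^{1/3}$.
Summing over $i$ and taking expectations,
\begin{equation}\label{left}
\EE\,\#\{i\in[-2w,w]:R(i)\leq y\}\leq Cyn^{1/3}.
\end{equation}

Next we claim that, given the past at position $i$, the walk stays at or above
$X(i)-y$ for $w$ steps with probability at most $Cyn^{-1/3}$. Put
$h=1/(8\delta)$; we may suppose that $y+1<h$. Let $Z_t=X(i+t)-X(i)+y+1$, and
let $\sigma$ be the smaller of $w$ and the exit time of $Z$ from $(0,h)$. On
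$[0,2h]$ the function $g(z)=z-z^2/(4h)$ satisfies $g(z)\geq z/2$ and
$0\leq g'\leq1$. Before $\sigma$, the increments of $g(Z_t)$ have conditional
mean at most $\delta-1/(4h)=-1/(8h)$. Therefore
\[ \EE g(Z_\sigma)+\EE\sigma/(8h)\leq y+1. \]
The event in question forces $Z_\sigma\geq h$ or $\sigma=w$. So its probability
is at most $(y+1)(2/h+8h/w)$, which proves the claim. Together with
(\ref{left}) this gives (\ref{count}). \qed

\section{Miscellaneous comments}

\noindent{\bf 1.}
We have not identified a limit law for $n^{-1/3}s(G_{M-1})$. It is tempting to
guess $\kappa(L_-+L_+)$, but Lemma \ref{sandwich} makes this only an upper
bound: in $G_{M-1}$ the collapse of $K$ can begin before the edges outside $K$
have gone. The selection argument (\ref{select}) does not apply, because
checking that $J$ seeds leave a core and running $J+1$ seeds simultaneously
require different orders of service.

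\medskip\noindent{\bf 2.}
Theorem \ref{T2} and both corollaries hold for the simple process, but the
limit law in Theorem \ref{T1} is proved only for independent edges. We expect
the same law in both models, since only $O(n^{2/3})$ edges take part in the
slow phase.

\medskip\noindent{\bf 3.}
Corollary \ref{C1} concerns the times $m\leq M$. For $m>M$ the stripping number
is not monotone in $m$. The shape of $\psi_n$ suggests that its maximum over
all $m$ is also of order $n^{1/3}$, but our estimates treat one time at a time
and do not prove this.

\begin{thebibliography}{99}

\bibitem{AM}
D.\ Achlioptas and M.\ Molloy: The solution space geometry of random linear
equations. {\em Random Structures Algorithms} {\bf 46}, 197--231 (2015).

\bibitem{AB}
L.\ Addario-Berry: Most trees are short and fat. {\em Probab.\ Theory Relat.\
Fields} {\bf 173}, 1--26 (2019).

\bibitem{AMP}
D.J.\ Aldous, G.\ Miermont and J.\ Pitman: The exploration process of
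inhomogeneous continuum random trees, and an extension of Jeulin's local time
identity. {\em Probab.\ Theory Relat.\ Fields} {\bf 129}, 182--218 (2004).

\bibitem{Ba}
G.J.\ Baxter, S.N.\ Dorogovtsev, K.-E.\ Lee, J.F.F.\ Mendes and A.V.\ Goltsev:
Critical dynamics of the $k$-core pruning process. {\em Phys.\ Rev.\ X}
{\b 5}, 031017 (2015).

\bibitem{CW}
J.\ Cain and N.\ Wormald: Encores on cores. {\em Electron.\ J.\ Combin.}
{\bf 13}, R81 (2006).

\bibitem{DM}
A.\ Dembo and A.\ Montanari: Finite size scaling for the core of large random
hypergraphs. {\em Ann.\ Appl.\ Probab.} {\bf 18}, 1993--2040 (2008).

\bibitem{De}
I.V.\ Denisov: A random walk and a Wiener process near a maximum.
{\em Theory Probab.\ Appl.} {\bf 28}, 821--824 (1984).

\bibitem{Gao}
P.\ Gao: The stripping process can be slow: Part II. {\em SIAM J.\ Discrete
Math.} {\bf 32}, 1159--1188 (2018).

\bibitem{GM}
P.\ Gao and M.\ Molloy: The stripping process can be slow: Part I.
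{\em Random Structures Algorithms} {\bf 53}, 76--139 (2018).

\bibitem{Im}
J.-P.\ Imhof: Density factorizations for Brownian motion, meander and the
three-dimensional Bessel process, and applications. {\em J.\ Appl.\ Probab.}
{\bf 21}, 500--510 (1984).

\bibitem{JL1}
S.\ Janson and M.J.\ Luczak: A simple solution to the $k$-core problem.
{\em Random Structures Algorithms} {\bf 30}, 50--62 (2007).

\bibitem{JL2}
S.\ Janson and M.J.\ Luczak: Asymptotic normality of the $k$-core in random
graphs. {\em Ann.\ Appl.\ Probab.} {\bf 18}, 1085--1137 (2008).

\bibitem{Je}
T.\ Jeulin: Application de la th\'eorie du grossissement \`a l'\'etude des
temps locaux browniens. In {\em Lecture Notes in Math.} {\bf 1118}, Springer
(1985).

\bibitem{JMT}
J.\ Jiang, M.\ Mitzenmacher and J.\ Thaler: Parallel peeling algorithms. In
{\em Proc.\ 26th ACM Symposium on Parallelism in Algorithms and Architectures}
(2014).

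\bibitem{Kim}
J.H.\ Kim: Poisson cloning model for random graphs. In {\em Proc.\
International Congress of Mathematicians}, Vol.\ III, pp.\ 873--897 (2006).

\bibitem{Lee}
D.\ Lee, W.\ Choi, J.\ Kert\'esz and B.\ Kahng: Universal mechanism for hybrid
percolation transitions. {\em Sci.\ Rep.} {\bf 7}, 5723 (2017).

\bibitem{Lu}
T.\ {\L}uczak: Size and connectivity of the $k$-core of a random graph.
{\em Discrete Math.} {\bf 91}, 61--68 (1991).

\bibitem{Mo}
M.\ Molloy: Cores in random hypergraphs and Boolean formulas. {\em Random
Structures Algorithms} {\bf 27}, 124--135 (2005).

\bibitem{PSW}
B.\ Pittel, J.\ Spencer and N.\ Wormald: Sudden emergence of a giant $k$-core
in a random graph. {\em J.\ Combin.\ Theory Ser.\ B} {\bf 67}, 111--151 (1996).

\bibitem{Wi}
D.B.\ Wilson: On the critical exponents of random $k$-SAT. {\em Random
Structures Algorithms} {\bf 21}, 182--195 (2002).

\bibitem{Zh}
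D.\ Zhou, A.\ Bashan, R.\ Cohen, Y.\ Berezin, N.\ Shnerb and S.\ Havlin:
Simultaneous first- and second-order percolation transitions in interdependent
networks. {\em Phys.\ Rev.\ E} {\bf 90}, 012803 (2014).

\end{thebibliography}
\end{document}
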